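\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[paper=a4paper, left=1.3in, right=1.3in, top=1in, bottom=1in]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\vspace{-3em}Sharp Khinchin-type inequalities for discrete uniform random variables via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Havrilla and Tkocz on the sharp comparison between the second moment and moments of order $p \geq 3$ for weighted sums of independent random variables uniform on $\{\pm 1,\ldots,\pm L\}$. It consists of a one-line inequality version of Gaussian integration by parts and a Gaussian interpolation, with no case analysis and no numerical estimates. We also give short proofs of their Schur-concavity theorem and their $L_1-L_2$ inequality. A separate argument shows that the comparison for $p \geq 3$ allows an atom at $0$ of mass up to $1-\frac{27\pi}{128}$, the threshold they predicted.
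\end{abstract}

\section{Introduction}

Let $\varepsilon_1, \varepsilon_2, \ldots$ be independent random signs, $\p{\varepsilon_i = \pm 1} = \frac12$, and write $\|Z\|_p = (\E|Z|^p)^{1/p}$. Khinchin's inequality (see \cite{Khi}) says that for $p, q > 0$, all sums $S = \sum_{i=1}^n a_i\varepsilon_i$ with real weights satisfy
\[
\|S\|_p \leq C_{p,q}\|S\|_q,
\]
where the constant depends only on $p$ and $q$. Szarek showed in \cite{Sz} that the best value of $C_{2,1}$ is $\sqrt{2}$, and Haagerup found in \cite{Haa} the best constants whenever one of the exponents is $2$. For $p \geq 3$, the best $C_{p,2}$ also follows from a Schur-concavity property (see \cite{Eat, Kom}). Sharp results for other distributions cover uniform random variables on intervals (see \cite{LO}), Gaussian mixtures and marginals of $\ell_p$ balls (see \cite{ENT1, ENT2}) and, for even exponents, classes defined through the zeros of the Laplace transform or the log-concavity of moments (see \cite{CS, HNT, New}).

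Havrilla and Tkocz treated in \cite{HT} the uniform distribution on $\{\pm 1, \ldots, \pm L\}$, showing that for $p \geq 3$ the best constant in the $L_p-L_2$ inequality is the Gaussian one. They replace the summands by Gaussians one at a time, which leads them to compare the square of a summand with the square of a Gaussian in the convex order. This comparison takes most of the work: it is verified by an analytic bound with numerical input for $L \geq 7$, and by separate computations for each $2 \leq L \leq 6$. We know of no other earlier proof covering all $p \geq 3$. Our aim is to give one in which the distribution of the summands enters only through the following fact: the first $k$ terms of a nondecreasing sequence of length $L$ have average at most that of all $L$ terms.

The statements are in the next section, and the proofs follow in the same order. Throughout, $G$ is a standard Gaussian random variable, $U$ is uniform on $[-1,1]$, and $\varepsilon, \varepsilon', \varepsilon''$ are random signs. They are independent of each other and of the summands. We often use that an even convex function on $\R$ is nondecreasing on $[0,\infty)$.

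\section{Results}

We keep the notation of \cite{HT}. For an integer $L \geq 1$ and $\rho_0 \in [0,1)$, let $X, X_1, X_2, \ldots$ be i.i.d. with
\[
\p{X = 0} = \rho_0, \qquad \p{X = j} = \p{X = -j} = \frac{1-\rho_0}{2L}, \quad j = 1, \ldots, L,
\]
and put $N_p(a) = \|\sum_{i=1}^n a_iX_i\|_p$ for $a \in \R^n$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 3]{HT}}]\label{thm:main}
Let $\rho_0 = 0$, $L \geq 1$ and $p \geq 3$. For every $n$ and $a \in \R^n$,
\begin{equation}\label{eq:main}
N_p(a) \leq \|G\|_p N_2(a),
\end{equation}
and $\|G\|_p$ cannot be replaced by a smaller constant.
\end{theorem}

The other two theorems of \cite{HT} have short proofs in the same spirit.

\begin{theorem}[{\cite[Theorem 1]{HT}}]\label{thm:Schur}
For $L = 1$, $\rho_0 \leq \frac12$ and $p \geq 3$, the quantity $N_p(\sqrt{a_1},\ldots,\sqrt{a_n})$ is a Schur-concave function of $a \in [0,\infty)^n$.
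\end{theorem}

\begin{theorem}[{\cite[Theorem 4]{HT}}]\label{thm:L1}
Let $Y, Y_1, Y_2, \ldots$ be i.i.d. symmetric random variables with finite variance and $\p{Y=0} = \rho_0 \in [\frac12,1)$. For every $n$ and $a \in \R^n$,
\[
\left\|\sum_{i=1}^n a_iY_i\right\|_1 \geq \frac{\|Y\|_1}{\|Y\|_2}\left\|\sum_{i=1}^n a_iY_i\right\|_2,
\]
with equality when $n = 1$.
\end{theorem}

Our last result appears to be new. Its threshold was shown to be necessary, and predicted to be sufficient, in Section 4 of \cite{HT}. Nothing else in this note depends on it.

\begin{theorem}\label{thm:atom}
The conclusion of Theorem \ref{thm:main} holds for all $L \geq 1$ and $p \geq 3$ if and only if $\rho_0 \leq 1 - \frac{27\pi}{128}$.
\end{theorem}

Let us describe the method and its origins. The Gaussian satisfies $\E[Gf'(G)] = \E f''(G)$. We show that our sums satisfy the corresponding \emph{inequality} when $f''$ is convex (Lemma \ref{lm:ibp}). It forces the $p$-th moment to increase along the standard interpolation towards $G$, a device going back to Slepian \cite{Sle}. In the language of Stein's method, the lemma says that the zero-bias transform (see \cite{GR}) of the sum is dominated by the sum in the convex order. This condition was used for variance bounds in \cite{DGLS}, and the opposite ordering for Gaussian approximation in \cite{Daly}. For random signs the lemma is known. Tang and Tkocz \cite[Section 5]{TT} combine an identity of Bara\'nski, Murawski, Nayar and Oleszkiewicz \cite{BMNO} with convexity in this way, and deduce Szarek's inequality. What we add is that the lemma holds for every $L$, for a very simple reason, and that it gives Theorem \ref{thm:main} at once.

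For Theorems \ref{thm:Schur} and \ref{thm:L1}, we use that the three-point distribution with $\rho_0 = \frac12$ is that of $\frac{\varepsilon+\varepsilon'}{2}$ (for Schur-concavity of such linear combinations, compare \cite[Section 2.1]{CS}). Theorem \ref{thm:atom} relies on the replacement scheme from \cite{HT} and on the classical technique of interpolating at points of sign change, as used for instance in \cite{ENT2}.

\section{Proofs}

\subsection{Integration by parts and interpolation: Proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lm:ibp}
Let $\rho_0 = 0$ and $S = \sum_{i=1}^n a_iX_i$. If $f \in C^2(\R)$ and $f''$ is convex, then
\begin{equation}\label{eq:ibp}
\E[Sf'(S)] \leq \E S^2 \cdot \E f''(S).
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi(x) = f''(x)+f''(-x)$ is even and convex, so it is nondecreasing on $[0,\infty)$. Hence, for $k = 1, \ldots, L$,
\[
f'(k)-f'(-k) = \int_0^k \psi(x)\,\dd x \leq \sum_{j=1}^k \psi(j) \leq \frac{k}{L}\sum_{j=1}^L \psi(j) = 2k\,\E f''(X).
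\]
Multiplying by $\frac{k}{2L}$ and summing over $k$ gives $\E[Xf'(X)] \leq \E X^2 \cdot \E f''(X)$. Conditionally on $(X_j)_{j \neq i}$, we apply this to the function $x \mapsto f(a_ix+\sum_{j\neq i}a_jX_j)$ and obtain
\[
\E[a_iX_if'(S)] \leq a_i^2\,\E X^2 \cdot \E f''(S).
\]
Summing over $i$ gives \eqref{eq:ibp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S = \sum_{i=1}^n a_iX_i$, normalised so that $\E S^2 = 1$, and let $F(x) = |x|^p$. Since $p \geq 3$, the function $F''(x) = p(p-1)|x|^{p-2}$ is convex. Put $Z_t = S\cos t + G\sin t$. For $0 < t < \frac{\pi}{2}$, we have
\[
\E[GF'(Z_t)] = \sin t\cdot\E F''(Z_t), \qquad \E[SF'(Z_t)] \leq \cos t\cdot\E F''(Z_t).
\]
The equality is Gaussian integration by parts. The inequality is \eqref{eq:ibp}, applied conditionally on $G$ to $f(x) = F(x\cos t+G\sin t)$ and divided by $\cos t$. Therefore
\[
\frac{\dd}{\dd t}\E F(Z_t) = \cos t\cdot\E[GF'(Z_t)] - \sin t\cdot\E[SF'(Z_t)] \geq 0
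\]
(we may differentiate under the expectation, as $S$ is bounded and $F'$ grows polynomially). Comparing $t = 0$ with $t = \frac{\pi}{2}$ yields $\E|S|^p \leq \E|G|^p$, which is \eqref{eq:main}.

For equal weights and $n \to \infty$, the normalised sums $S$ converge to $G$ in distribution, so $\liminf \E|S|^p \geq \E|G|^p$ by Fatou's lemma. Thus the constant is optimal.
\end{proof}

\begin{remark}
The same proof works when each $X_i$ has its own parameter $L_i$. It also gives $\E F(S) \leq \E F(\|S\|_2G)$ for every $F \in C^2(\R)$ such that $F''$ is convex and grows at most polynomially.
\end{remark}

\subsection{Three atoms: Proof of Theorem \ref{thm:Schur}}

\begin{lemma}\label{lm:swap}
Let $L = 1$ and $\rho_0 \leq \frac12$. For every even convex function $\psi$ on $\R$ and $0 < a < b$,
\begin{equation}\label{eq:swap}
\E\psi(bU+aX) \leq \E\psi(aU+bX).
\end{equation}
\end{lemma}

\begin{proof}
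Both sides are affine in $\rho_0$, so it is enough to consider $\rho_0 = 0$ and $\rho_0 = \frac12$.

\medskip\noindent
\emph{Case 1.} $X = \varepsilon$. The right hand side is the average of $\psi$ over $[b-a,b+a]$, and the left hand side is its average over $[a-b,b+a]$. On the additional interval $[a-b,b-a]$, the values of $\psi$ are at most $\psi(b-a)$, which is the minimum of $\psi$ on $[b-a,b+a]$. This gives \eqref{eq:swap}.

\medskip\noindent
\emph{Case 2.} $X = \frac{\varepsilon+\varepsilon'}{2}$. Let $V = \frac{a\varepsilon'+b\varepsilon''}{2}$. Since $U$ is distributed as $\frac{U+\varepsilon''}{2}$, we have the equalities in distribution
\[
bU+aX \overset{d}{=} \frac{bU+a\varepsilon}{2}+V, \qquad aU+bX \overset{d}{=} \frac{aU+b\varepsilon}{2}+V.
\]
So Case 1 applies, with the even convex function $x \mapsto \E\psi(\frac{x}{2}+V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Schur}]
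Let $F(x) = |x|^p$ and $\Phi(a) = \E F(\sum_{i=1}^n \sqrt{a_i}X_i)$. This function is symmetric and continuous on $[0,\infty)^n$, and $C^1$ in the interior. By the Schur--Ostrowski criterion (see \cite[Chapter 3.A]{MOA}), it is Schur-concave provided that $\partial_2\Phi \leq \partial_1\Phi$ whenever all $a_i > 0$ and $a_1 < a_2$. For $g \in C^1(\R)$, we have
\begin{equation}\label{eq:XU}
\E[Xg(X)] = (1-\rho_0)\frac{g(1)-g(-1)}{2} = (1-\rho_0)\E g'(U).
\end{equation}
With the even convex function $\psi(x) = \E F''(x+\sum_{i>2}\sqrt{a_i}X_i)$, this gives
\[
\partial_1\Phi = \frac{1}{2\sqrt{a_1}}\E\left[X_1F'\left(\sum_{i=1}^n\sqrt{a_i}X_i\right)\right] = \frac{1-\rho_0}{2}\E\psi(\sqrt{a_1}U+\sqrt{a_2}X),
\]
and likewise $\partial_2\Phi = \frac{1-\rho_0}{2}\E\psi(\sqrt{a_2}U+\sqrt{a_1}X)$. Lemma \ref{lm:swap} completes the proof.
\end{proof}

\begin{remark}
Letting $a \to 0$ in \eqref{eq:swap} and using \eqref{eq:XU}, we get $\E[Xf'(X)] \leq \E X^2\cdot\E f''(X)$ for convex $f''$. Hence the proof of Theorem \ref{thm:main} also covers $L = 1$, $\rho_0 \leq \frac12$, which is Corollary 2 of \cite{HT}.
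\end{remark}

\subsection{The first moment: Proof of Theorem \ref{thm:L1}}

Let $R$ be $0$ with probability $2\rho_0-1$, and otherwise have the law of $|Y|$ given $Y \neq 0$. Then $Y$ is distributed as $R\frac{\varepsilon+\varepsilon'}{2}$, with $R$ independent of the signs, and $\E R = 2\E|Y|$. Represent each $Y_i$ in this way and put $T = \sum_{i=1}^n a_i(\varepsilon_i+\varepsilon_i')$. Jensen's inequality in the variables $R_i$ gives
\[
\E\left|\sum_{i=1}^n a_iY_i\right| \geq \E|Y|\cdot\E|T|.
\]
It remains to check that $(\E|T|)^2 \geq \sum a_i^2 = \frac12\E T^2$. This is Szarek's inequality, and we recall the argument of \cite{TT}. Lemma \ref{lm:ibp} with $L = 1$ and $f(x) = |x|^3$ reads $\E|T|^3 \leq 2\,\E T^2\cdot\E|T|$. By the Cauchy--Schwarz inequality,
\[
(\E T^2)^2 \leq \E|T|\cdot\E|T|^3 \leq 2\,\E T^2\cdot(\E|T|)^2,
\]
as required. \qed

\section{The optimal restriction on $\rho_0$: Proof of Theorem \ref{thm:atom}}

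Let $\theta$ be a Bernoulli random variable with mean $q = 1-\rho_0$, independent of $U$. Put $\sigma^2 = \E X^2$ and $c^2 = \frac{(L+1)(2L+1)}{2}$, so that $X$, $c\theta U$ and $\sigma G$ have the same variance $\sigma^2 = qc^2/3$. We have
\begin{equation}\label{eq:third}
\E|\sigma G|^3 - \E|c\theta U|^3 = \sigma^3\left(2\sqrt{\frac{2}{\pi}} - \frac{3\sqrt{3}}{4\sqrt{q}}\right),
\end{equation}
which is nonnegative exactly when $q \geq \frac{27\pi}{128}$. As $L \to \infty$, the bounded variables $X/L$ converge in distribution to $\theta U$. So \eqref{eq:main} with $n = 1$ and $p = 3$ forces this condition, as observed in \cite{HT}.

Now assume that $q \geq \frac{27\pi}{128}$. Optimality of the constant follows from the central limit theorem as before. To prove \eqref{eq:main}, we replace the $X_i$ one at a time by independent copies of $\sigma G$. By conditioning and symmetry, it suffices to show that
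\begin{equation}\label{eq:chain}
\E H(X) \leq \E H(c\theta U) \leq \E H(\sigma G)
\end{equation}
for $H(x) = |w+bx|^p+|w-bx|^p$ with $w, b \in \R$. Since $H''$ is even and convex, the function
\[
r(x) = \frac{H'(x)}{x} = \int_0^1 H''(ux)\,\dd u
\]
is convex and nondecreasing on $[0,\infty)$.

\medskip\noindent
\emph{The first inequality in \eqref{eq:chain}.} The function $h(y) = H(\sqrt{y})$ is convex, because $h'(y) = \frac12 r(\sqrt{y})$. For $j = 1, \ldots, L$, the average of $c^2u^2$ over $u \in [\frac{j-1}{L},\frac{j}{L}]$ equals
\[
y_j = \frac{c^2}{L^2}\left(j^2-j+\frac13\right).
\]
We have $\sum_{j=1}^L y_j = Lc^2/3 = \sum_{j=1}^L j^2$, and $y_j/j^2$ increases with $j$. Hence there is $m \in \{1,\ldots,L\}$ such that $y_j \leq j^2$ for $j < m$ and $y_j \geq j^2$ for $j \geq m$. By Jensen's inequality and the convexity of $h$,
\begin{align*}
\frac{L}{q}\big(\E H(c\theta U)-\E H(X)\big) &\geq \sum_{j=1}^L \big(h(y_j)-h(j^2)\big) \\
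&\geq \sum_{j=1}^L h'(j^2)(y_j-j^2) \geq h'(m^2)\sum_{j=1}^L (y_j-j^2) = 0.
\end{align*}

\medskip\noindent
\emph{The second inequality in \eqref{eq:chain}.} For $x \geq 0$, consider the difference of the tails,
\[
D(x) = \p{|\sigma G| > x} - \p{|c\theta U| > x} = \p{|\sigma G| > x} - q\max\left\{1-\frac{x}{c},0\right\}.
\]
Equality of the variances gives $\int_0^\infty xD(x)\,\dd x = 0$, and \eqref{eq:third} gives $\int_0^\infty x^2D(x)\,\dd x \geq 0$. The function $D$ is convex on $[0,c]$, nonnegative at $0$ and positive on $[c,\infty)$. It must be negative somewhere, so $\{D < 0\}$ is an interval $(x_1,x_2)$ with $0 \leq x_1 < x_2 < c$. Let $\alpha+\beta x$ be the affine function which agrees with $r$ at $x_1$ and $x_2$. Then $\beta \geq 0$ since $r$ is nondecreasing, and $(r(x)-\alpha-\beta x)D(x) \geq 0$ on $[0,\infty)$ since $r$ is convex. Consequently,
\[
\E H(\sigma G)-\E H(c\theta U) = \int_0^\infty xr(x)D(x)\,\dd x \geq \int_0^\infty (\alpha x+\beta x^2)D(x)\,\dd x \geq 0. \tag*{\qed}
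\]

\begin{remark}
If $\rho_0 = 0$, then $x_1 = 0$, and the constant $r(x_2)$ can be used in place of $\alpha+\beta x$. Both steps then need only the convexity of $h$. This recovers the convex domination of $X^2$ by $\sigma^2G^2$ on which the proof in \cite{HT} is based.
\end{remark}

\end{document}
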